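# Local rigidity of the E₆\* tessellation and the thinnest lattice covering in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garber proved that Vallentin's lattice L₆ᶜ gives the unique thinnest lattice covering of ℝ⁶. We prove by hand a combinatorial rigidity theorem for six-dimensional Delaunay triangulations. Together with three explicit determinants, it replaces three of his six computer searches, including the longest, and his machine enumeration of wall types. His verification in a number field of degree 19 is not needed either. The simplification is partial: his other three searches are quoted, not reproved.

## 1. Introduction

Let Θ(Λ) denote the covering density of a lattice Λ. In dimensions d ≤ 5 it is minimized by A_d\* (Kershner, Bambah, Delone–Ryshkov, Ryshkov–Baranovskii [RB]). In dimension six, Vallentin [V] found a better lattice L₆ᶜ. Schürmann and Vallentin [SV] proved it optimal among lattices whose Delaunay tessellation refines that of E₆\*. Garber [G] then proved the full statement.

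**Main Theorem (Garber).** *Every lattice Λ ⊂ ℝ⁶ satisfies Θ(Λ) ≥ Θ(L₆ᶜ) = 2.4648…, with equality only if Λ is similar to L₆ᶜ.*

His is the only available proof that I know. Ahrend and Schürmann have announced another computational proof, and in [AS] they adapt Garber's method to the packing-covering problem.

### Terminology

A lattice is *generic* if its Delaunay tessellation 𝒯 is a triangulation. We identify faces with their vertex sets. A *simplex*, *wall* or *ridge* is a face with 7, 6 or 5 vertices respectively. Triangulations are compared up to affine bijections of lattices.

We call 𝒯 *unimodular* if the edges of each simplex generate the lattice. In that case the two apexes u, u′ of a wall F satisfy a *wall relation*

$$u+u'=\sum_{v\in F}x_v v,\qquad x_v\in\mathbb Z,\qquad \sum x_v=2 .$$

Following [G], the sorted vector x is the *type* of F. Five types have names:

- A = (1,1,1,0,0,−1), B = (1,1,0,0,0,0), C = (1,1,1,1,−1,−1);
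- D = (2,1,1,0,−1,−1), E = (1,1,1,1,0,−2).

A *cluster* consists of three disjoint triples T_a, T_b, T_c of lattice points with the same sum, such that the nine sets

$$T_a\cup(T_b\setminus b)\cup(T_c\setminus c)\qquad(b\in T_b,\ c\in T_c)$$

are simplices of 𝒯. We call T_a the *core*. The nine simplices fill a free sum of three triangles, whose common centroid is an interior point. Its 27 *facets* each omit one point of every triple. Its interior walls have type A.

We consider two local conditions.

- **(L1)** Every wall has type A, B or C.
- **(L2)** Every wall of type A is an interior wall of a cluster.

### What is new

**Theorem 1.** *A unimodular Delaunay triangulation of a six-dimensional lattice that satisfies (L1) and (L2) either is the Delaunay triangulation of A₆\* or refines the Delaunay tessellation of E₆\*.*

Theorem 1 has no hypothesis on density. The corresponding steps in [G] and [AS] are computer searches that depend on numerical thresholds.

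**Proposition 2.** *Let Λ ⊂ ℝ⁶ be generic with Θ(Λ) < 2.4649. Then:*

*(a) 𝒯 is unimodular;*

*(b) every wall has type A, B, C, D or E;*

*(c) 𝒯 is not the Delaunay triangulation of A₆\*.*

These three statements are known. Garber proves (a) by a six-case analysis, and (b) by a machine enumeration followed by 23 semidefinite programs. Part (c) is classical. Here each takes one determinant.

Theorem 1 and Proposition 2 are proved in full below, without a computer and without using any result of [G].

### What is imported

To deduce the Main Theorem I use two computer-assisted results. The first is published, and Garber uses it too. Recall that the *secondary cone* of a triangulation is the convex cone of Gram matrices having it as Delaunay triangulation.

**Input SV** ([SV], proof of Theorem 11.6, and Theorem 11.8). *The Gram matrix Qᶜ of L₆ᶜ minimizes Θ on the closure of its secondary cone, and Θ(Qᶜ) < 2.464801. Up to GL₆(ℤ), this is the only secondary cone whose triangulation refines the tessellation of E₆\* and which contains a form with Θ < 2.464802.*

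**Input G** ([G], Lemma 7.6, and Claims 8.1 and 8.2 as combined in Corollary 8.3). *A generic lattice in ℝ⁶ with Θ < 2.4649 has no wall of type D or E, and satisfies (L2).*

**I have not been able to prove Input G by hand, and it contains a substantial part of the difficulty.** Its searches take about three hours, and they use the edge list of [G, Lemma 7.1] for pruning. This paper therefore shortens Garber's proof but falls short of an independent one.

| Step in [G] | Method there | Here |
|---|---|---|
| Unimodularity (§6) | six cases | Proposition 2(a) |
| Five wall types (7.2, 7.3) | enumeration, 23 programs | Proposition 2(b) |
| No D or E, and (L2) (7.6, 8.1, 8.2) | three searches | **imported** |
| Cluster facets are not of type A (8.4) | search | Lemma 5 |
| Existence of type A walls (8.5) | search, 4042 configurations | Proposition 4 |
| Clusters propagate (9.1) | search | Proposition 10 |
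| Uniqueness in the cone (§10) | degree-19 arithmetic | convexity, as in [BD] |

As observed in [AS], one wall of type A is enough, so we do not need the full strength of Claim 8.5. We do not rederive Garber's algebraic description of Qᶜ or his further decimals of the minimum.

## 2. Parity and wall types

Two lattice points are *joined* if they form an edge of 𝒯. The triangulation is invariant under lattice translations and under the maps v ↦ p+q−v for lattice points p, q. We use Voronoi's classical theorem [CS, Ch. 21]:

**(P)** For a generic lattice, each nonzero class of Λ/2Λ contains exactly one pair ±d of edge vectors, and the zero class contains none.

Let G be a face with at least two vertices. Call lattice points u, u′ ∉ aff G *opposite over G* if both are joined to every vertex of G and

$$u+u'=\sum_{v\in G}x_v v,\qquad x_v\in\mathbb Z,\qquad\sum x_v=2 .$$

When 𝒯 is unimodular, this equation says that u and u′ project along G to opposite vectors.

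**Lemma 3.** *If u and u′ are opposite over G, then either at least four x_v are odd, or u+u′ = p+q for distinct p, q ∈ G.*

*Proof.* The number of odd coefficients is even. If it is two, let p and q be their vertices. If it is zero, let p = q be any vertex of G.

The edge vectors u′−p and u−q are congruent modulo 2Λ, so by (P) they agree up to sign. Their projections along G are opposite and nonzero, so the sign is minus and u+u′ = p+q. If no coefficient were odd, this would give u+u′ = 2p for every p ∈ G, which is absurd. ∎

### Proof of Proposition 2(a) and (b)

We use the method of moments of inertia [RB, SV], with weights as in [AS]. Scale the covering radius to 1, use lattice coordinates, and let Q be the Gram matrix. Then

$$\det Q=(\pi^3/6)^2/\Theta^2>4.39 .$$

Put weights μ_v with sum 1 on the vertices of a simplex with circumcentre o and circumradius r. Let m = Σ μ_v v, and let M_μ = Σ μ_v (v−m)(v−m)ᵀ be the covariance matrix. Then

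$$\operatorname{tr}(QM_\mu)=r^2-(m-o)^{\mathsf T}Q(m-o).\tag{1}$$

This is at most 1. By AM–GM, every convex combination M of covariance matrices with nonnegative weights therefore satisfies

$$\det Q\cdot\det M\le 6^{-6}.\tag{2}$$

Let M₀ be the covariance matrix of uniform weights on a k-dimensional lattice simplex {v_i} of normalized volume V. If d = Σ d_i v_i with Σ d_i = 0, then

$$\det M_0=\frac{V^2}{(k+1)^{k+1}},\qquad d^{\mathsf T}M_0^{-1}d=(k+1)\sum d_i^2 .\tag{3}$$

Both formulas follow from the standard simplex, where M₀⁻¹ = (k+1)(I+J) and J is the all-ones matrix.

**(a)** By (2) and (3), a simplex σ of normalized volume V has V² det Q ≤ 7⁷/6⁶ < 17.66. Hence V ≤ 2.

Suppose V = 2. The edges of σ generate a sublattice of index 2, which is a union of 32 classes of Λ/2Λ. By (P), it contains 31 pairs of edge vectors. Since σ has only 21 edges, one of these vectors d = Σ d_i v_i is not a difference of vertices of σ. The d_i are integers with sum zero, so Σ d_i² ≥ 4.

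Equal weights on that edge have covariance ddᵀ/4. For M = (35/36)M₀ + (1/36)ddᵀ/4, formula (3) gives

$$\det M\ \ge\ \frac4{7^7}\Big(\frac{35}{36}\Big)^5\,\frac76\ >\ 1.013\cdot\frac4{7^7}.$$

Then (2) gives det Q < 4.36, a contradiction.

**(b)** On each of the two simplices through a wall F, give the apex weight 1/4 and the other vertices weight 1/8. Let m and M_F be the centroid and uniform covariance matrix of F. Put d = (u+u′)/2 − m and n = (u−u′)/2. The average of the two covariance matrices is

$$M=\tfrac34\big(M_F+\tfrac14dd^{\mathsf T}+\tfrac14nn^{\mathsf T}\big).$$

The vector d is parallel to F, with coefficients x_v/2 − 1/6. The vector n has lattice height 1 over F. So (3), applied within F, gives

$$6^6\det M=\Big(\frac34\Big)^6\cdot\frac14\cdot\Big(1+\frac14\Big(\frac32\sum x_v^2-1\Big)\Big).$$

If Σ x_v² ≥ 12, then (2) gives det Q ≤ 65536/15309 < 4.29, a contradiction. Since Σ x_v² is even, it is at most 10.

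By Lemma 3, the wall has type B or has at least four odd coefficients. In the second case the odd coefficients are ±1, and the even ones are zero apart from at most one ±2. As the sum is 2, the type is A, C, D or E. ∎

Part (c) is proved at the end of Section 4.

## 3. Links of ridges

For the proof of Theorem 1, assume that 𝒯 is unimodular and satisfies (L1).

The link of a ridge G is a cycle u₁, …, u_n. We call G ∪ {u_i} the *wall at u_i* and write its relation as

$$u_{i-1}+u_{i+1}=x(u_i)\,u_i+z(u_i),$$

where z(u_i) is an integer combination of the vertices of G.

Projection along G gives a complete unimodular fan in ℤ² with all x(u_i) ≤ 1. There are exactly five such fans, those of the toric del Pezzo surfaces [O, §2.3]. Their cyclic sequences x(u_i) are

$$(-1,-1,-1),\quad(0,0,0,0),\quad(0,1,0,-1),\quad(0,0,1,1,1),\quad(1,1,1,1,1,1).$$

We call these links the *triangle, square, trapezoid, pentagon* and *hexagon*. Only the square and the hexagon are centrally symmetric.

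## 4. Triangulations with no wall of type A

**Proposition 4.** *If every wall has type B or C, then 𝒯 is the Delaunay triangulation of A₆\*.*

*Proof.* **Step 1: there is no wall of type C.** Such a wall has the form H ∪ {u₁,u₂} with |H| = 4. Its apexes u₃, u₄ satisfy u₁+u₂+u₃+u₄ = ΣH, where ΣH is the sum of the points of H.

In the link of H ∪ {u₁} we have x(u₂) = −1, so this link is a triangle or a trapezoid u₃, u₂, u₄, t. In a trapezoid the wall at u₃ has a zero coefficient. It therefore has type B, say u₂+t = p+q. The wall at t then has the relation

$$u_3+u_4=t+\Sigma H-u_1-p-q .$$

This has exactly four odd coefficients, so it has neither type B nor type C. Thus no trapezoid occurs anywhere. The links of H ∪ {u₁} and H ∪ {u₂} are triangles, so H together with any three of the u_i is a simplex.

Let σ = H ∪ {u₁,u₂,u₃} and h ∈ H. In the link of σ∖{h,u₁} we have x(h) = 1, and z(h) has five odd coefficients. This link is a pentagon or a hexagon.

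In a pentagon, h has a neighbour g with x(g) = 1. Adding the relations at h and g shows that the wall at the vertex adjacent to neither of them has right-hand side z(h)+z(g). Since z(g) has one or five odd coefficients, this sum has four or none, which is impossible.

So the link is a hexagon, and u₁ has coefficient 1 in the relation of the wall σ∖h. The same holds for u₂ and u₃, so this wall has type C. Let h′ be its other apex. Then h′ and u₄ are opposite over σ∖h, and

$$h'+u_4=(h'+h)+\Sigma(H\setminus h)-u_1-u_2-u_3$$

has only even coefficients. This contradicts Lemma 3.

**Step 2: every link is a square or a hexagon.** Take a vertex as origin and consider the fan spanned by the simplices through it. Let φ be linear on each cone and equal to 1 at every neighbour of 0. For a wall F containing 0,

$$\varphi(u)+\varphi(u')-\sum_{v\in F\setminus0}x_v\varphi(v)=x_0\ge0,$$

because F has type B. So φ is convex across each wall. Hence it is convex, and it is the maximum of its linear pieces.

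The piece y on a simplex σ is an integral functional equal to 1 on the wall σ∖0. It satisfies y(d) ≤ φ(d) = 1 for every edge vector d. Therefore no edge has its endpoints strictly on opposite sides of the hyperplane of that wall.

Every wall arises in this way, so the hyperplane of a wall never meets the interior of a simplex. It follows that the fan of every ridge is centrally symmetric.

**Step 3: identification.** In a simplex σ, call p a *partner* of v if p occurs in the relation of σ∖v. Each vertex has two partners. Partnership is symmetric, because x is constant on a square or hexagon.

The partner graph contains no triangle p, q, r. Otherwise the apexes q+r−p and p+r−q would be opposite over σ∖{p,q} with sum 2r, contradicting Lemma 3. So the graph is a 7-cycle v₁, …, v₇. Put f_i = v_i − v_{i−1}, with indices modulo 7.

Crossing the wall σ∖v_i replaces v_i by v_i′ = v_{i−1}+v_{i+1}−v_i, whose partners are again v_{i±1}. For j ≠ i, i±1, the link of σ∖{v_i,v_j} is a square, so v_j keeps its partners. The new cycle is thus obtained by exchanging the steps f_i and f_{i+1}.

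Hence the simplices of 𝒯 are the closed lattice paths using f₁, …, f₇ once each, in any order. This is the Delaunay triangulation of A₆\* [SV, §5.1]. ∎

**Proof of Proposition 2(c).** Use the description just given, and let M be the average of the uniform covariance matrices over all cyclic orders of the f_i.

Consider the functional that is 1 on f_i, −1 on f_j and 0 on the other steps. On a simplex it takes two consecutive values, on k and 7−k vertices, where k is uniformly distributed on {1,…,6}. Its mean variance is (1/6) Σ k(7−k)/49 = 4/21.

These values determine M:

$$M=\frac2{21}\sum_{i=1}^7 f_if_i^{\mathsf T},\qquad \det M=7\Big(\frac2{21}\Big)^6.\tag{4}$$

Now (2) gives det Q ≤ 7⁵/4⁶ < 4.11, a contradiction. ∎

## 5. Clusters propagate

Assume (L2) as well. The nine points of a cluster are pairwise joined. A ridge containing the core has its whole link inside the cluster, which gives:

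**(R)** If the wall at u_i has type A and x(u_i) = −1, the link is a triangle. If it has type A and x(u_i) = 0, the link is a square.

The triples of a cluster divide each of its facets into three pairs.

**Lemma 5.**

*(a) A simplex lies in at most one cluster, and no facet of a cluster has type A.*

*(b) A triangle in a simplex of a cluster, other than its core, is not the core of any cluster.*

*(c) If two clusters share a facet, their divisions of it cannot have exactly one pair in common.*

*Proof.* (a) An interior wall determines its cluster. Its relation gives the core and a second triple, and its two remaining vertices determine the third triple. A cluster containing σ has four of the seven walls of σ as interior walls. So two such clusters share an interior wall and coincide. By (L2), a facet of type A would place a simplex in a second cluster.

(b) The centroid of a core is interior to its cluster, so every simplex containing the core belongs to that cluster. Now apply (a).

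(c) Suppose the other pairs are {p,q}, {r,s} in one cluster and {p,r}, {q,s} in the other. Then p+q−r−s and p+r−q−s are edge vectors, since each is the difference of the third points of two triples. This contradicts (P). ∎

### Notation

Fix a cluster K with triples {a_i}, {b_i}, {c_i} and core {a_i}. Move the origin to their common centroid, which is not a lattice point. Each triple now sums to zero, and the three triples span complementary planes. Put

$$\alpha=a_2+a_3=-a_1,\qquad\gamma=c_1+c_2=-c_3,\qquad e=\alpha+\gamma .$$

Throughout, {j,k,l} = {1,2,3}. The letter a denotes a₂ or a₃, and c denotes c₁ or c₂. Put

$$H=\{a_2,a_3,c_1,c_2\},\qquad G_l=H\cup\{b_l\},\qquad F_j=H\cup\{b_k,b_l\}.$$

The five points of G_l are linearly independent vectors, so coefficients on G_l can be read off from vector identities.

Each F_j is a facet of K with inner apex a₁. Let w_j be its outer apex. The *mirror* of K in F_j is the system of triples

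$$\{a_2,a_3,\gamma-b_j\},\qquad\{b_k,b_l,e\},\qquad\{c_1,c_2,\alpha-b_j\}.$$

Our goal is to show that the mirror is a cluster, for some choice of core.

**Lemma 6.** *Let t be opposite to a₁ over G. If G = H, then t = e. If G = G_l, then t is e, α+c+b_l or γ+a+b_l.*

*Proof.* First suppose t+a₁ = p+q with distinct p, q ∈ G. We claim that neither is a₂ or a₃. Otherwise, say p = a₂.

- If q ≠ a₃, then t−a₃ = 2a₂+q is an edge vector.
- If q = a₃, then c₁−t = 2a₁+c₁ is an edge vector.

In both cases we have an edge vector 2a_i+r, where r belongs to a triple {r,r′,r″} other than the core. It differs from the edge vector r′−r″ by 2(a_i−r′), and it is not ±(r′−r″). This contradicts (P). So t = e or t = α+c+b_l.

In the remaining case, Lemma 3 says that t+a₁ has four odd coefficients. Then t+c₃ = (t+a₁)+α−γ has at most two. By Lemma 3, t+c₃ is a sum of two distinct vertices of G.

The preceding argument used only that the nine points are pairwise joined. We may therefore exchange the roles of {a_i} and {c_i}, and obtain t = e or t = γ+a+b_l. For G = H, the options involving b_l do not arise. ∎

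### The possible apexes

By Lemma 5(a), F_j has type B or C.

- If w_j+a₁ = b_k+b_l, then w_j = α−b_j.
- Any other relation of type B is supported on G_k or G_l. The first part of the last proof gives w_j = e or w_j = α+b+c, with b ∈ {b_k,b_l}.
- For type C, the sum w_j+b_j = (w_j+a₁)+α−b_k−b_l has odd coefficients only at c₁ and c₂. Lemma 3 gives w_j = γ−b_j.

So w_j is one of the following:

- the point e;
- *regular*: w_j = π_j−b_j with π_j ∈ {α,γ};
- *exceptional*: w_j = α+b+c with b ∈ {b_k,b_l}.

The link of G_l contains the consecutive vertices

$$w_j,\ b_k,\ a_1,\ b_j,\ w_k,\tag{5}$$

where possibly w_j = w_k. Here x(a₁) = 1. Also x(b_k) = 1 if w_j is regular or equals α+b_k+c, and x(b_k) = 0 otherwise.

Call a regular apex w_j *good* if F_j ∪ {w_j} belongs to a cluster whose triples form the mirror of K in F_j.

**Lemma 7.** *Let w_j be regular, and let t be its neighbour other than b_k in the link of G_l. Then w_j is good if and only if t = e.*

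*Proof.* If t = e, the wall at w_j has the relation b_k+e = w_j+(e−π_j)−b_l. This has type A, and the cluster given by (L2) is the mirror.

Conversely, suppose w_j is good. The core of the mirror is then the triple containing w_j. So the wall omitting b_k is interior, and its other apex is e. ∎

**Lemma 8.** *If the link of G_l is a hexagon and w_k is regular, then the vertex t that completes (5) is e.*

*Proof.* Since x(b_k) = 1, we can write w_j = π_j−b_j, where π_j is α, γ or α+c−b_l.

The point t is opposite to a₁ over G_l. Suppose t ≠ e. By Lemma 6, after renumbering, t = b_l+τ with τ = α+c₁ or τ = γ+a₂. The wall relations give

$$z(w_j)=\tau-\pi_j,\qquad z(w_k)=\tau-\pi_k,\qquad z(t)=\pi_j+\pi_k-\tau .$$

We use two restrictions.

(i) If the wall at w_j has type A, with z(w_j) = p+q−r, then its cluster has the facet F_j, with pairs {p,q}, {r,b_k} and the remaining pair. By Lemma 5(c), z(w_j) cannot be α−c, γ−a or c₁+b_l−c₂. The same holds for z(w_k).

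(ii) Suppose the wall at t has type A, with z(t) = p+q−r. Let p′, q′ be the other two vertices of G_l. The cluster of this wall contains s = t+p+q−p′−q′, which is also opposite to a₁ over G_l. By Lemma 6, all coefficients of s on G_l are 0 or 1.

Restriction (i) leaves the following four cases, up to exchanging c₁ and c₂ in the last row.

| τ | π_k | π_j | z(t) | s |
|---|---|---|---|---|
| α+c₁ | α | α | α−c₁ | 2α+c₁−c₂ |
| α+c₁ | α | α+c₁−b_l | α−b_l | 2α+b_l−c₂ |
| γ+a₂ | γ | γ | γ−a₂ | 2γ+a₂−a₃ |
| γ+a₂ | γ | α+c₁−b_l | a₃+c₁−b_l | 2c₁+a₃+b_l |

Each row contradicts (ii). ∎

If w_j and w_k are both regular, the link (5) has three consecutive values x = 1. Lemmas 7 and 8 then give:

**(D)** If w_j and w_k are regular, then either the link of G_l is a hexagon and both are good, or it is a pentagon and neither is good.

**Lemma 9.** *No apex is exceptional.*

*Proof.* After renumbering, suppose w₃ = α+b₁+c₁.

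The link of G₁ contains w₃, b₂, a₁, b₃, w₂, with x(b₂) = 0 and x(a₁) = 1. It is a trapezoid or a pentagon. In a trapezoid, the wall at w₃ would have the relation b₂+b₃ = −w₃+α+c₁, contrary to (R). So it is a pentagon, with x(w₃) = 0 and x(b₃) = 1.

If w₂ = α+b₃+c, the wall at w₃ would have the relation b₂+w₂ = α+c−b₁, again contrary to (R). So w₂ is regular. By Lemma 7 it is not good.

The link of G₂ contains w₃, b₁, a₁, b₃, w₁, with x(b₁) = x(a₁) = 1. In a pentagon, the wall at w₁ would have the relation b₃+w₃ = α+c₁−b₂, contrary to (R). So it is a hexagon.

If w₁ were regular, it would be good by Lemmas 7 and 8, and then w₂ would be good by (D). Hence w₁ = α+b₃+c. This point is joined to both c₁ and c₂, so for some choice of sign

$$d=\alpha+b_3\pm(c_1-c_2)$$

is an edge vector.

The facet F₃ and its apex w₃ are symmetric under exchanging {b_i} with {c_i}. So d′ = α+c₃±(b₁−b₂) is also an edge vector, for some choice of sign.

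The signs do not affect parity, and with both signs positive d+d′ = 2(a₂+a₃−b₂−c₂). Thus d ≡ d′ modulo 2Λ. But d ≠ ±d′, contradicting (P). ∎

**Proposition 10.** *The mirror of a cluster in any of its facets is a cluster.*

*Proof.* Label the facet F₃. If w₃ = e = α−c₃, exchange the names of {b_i} and {c_i}. By Lemma 9 we may thus assume that w₃ is regular. Suppose it is not good.

Neither w₁ nor w₂ equals e. Otherwise the corresponding link (5) would have consecutive values 1, 1, 0. It would be a pentagon with e next to w₃, and w₃ would be good.

So all three apexes are regular. By (D), none is good and the links of G₁, G₂, G₃ are all pentagons. Hence 𝒯 contains all the simplices

$$H\cup\{a_1,b_k,b_l\},\qquad H\cup\{w_j,b_k,b_l\},\qquad H\cup\{w_j,w_k,b_l\}.$$

Project along H, and denote images by bars. The vectors b̄₁, b̄₂, b̄₃ form a lattice basis, with ā₁ = b̄₁+b̄₂+b̄₃ and w̄_j = −b̄_j. The cones of the listed simplices fill seven of the eight octants.

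Let s_l be the apex across the wall H ∪ {w_j,w_k} from b_l. Its image is w̄_l + x w̄_j + x′ w̄_k, and it lies in the eighth octant. By (L1), x and x′ are 0 or 1. They are equal, because a ray of a fan cannot lie in the relative interior of a two-dimensional cone of that fan. So one of the following holds.

1. Some s_l equals w_l, and {w₁,w₂,w₃} is a triangle of 𝒯.
2. The three s_l are a single point opposite to a₁ over H. By Lemma 6 this point is e.

Renumber the b_i so that π₁ = π₂ = π. The map ρ(v) = π−v preserves 𝒯. Define a triangle of 𝒯 by

$$\Delta=\{a_2,a_3,c_3\}\ \text{ if }\pi=\alpha,\qquad \Delta=\{c_1,c_2,a_1\}\ \text{ if }\pi=\gamma .$$

*Case 1.* The triangle ρ{w₁,w₂,w₃} contains b₁ and has vertex sum π−π₃. If π₃ = π, it has the same centroid as the core of K. Otherwise it has the same centroid as Δ. Both are impossible, since distinct faces have disjoint relative interiors.

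*Case 2.* The wall H ∪ {e,w₃} has the relation

$$w_1+w_2=e-w_3+(2\pi+\pi_3-\alpha-\gamma).$$

If π₃ = π, it has a coefficient 2, contrary to (L1). Otherwise the bracket equals π and the wall has type A. The core of its cluster consists of e and the two points of H with sum π. The map ρ takes this core to Δ, contradicting Lemma 5(b). ∎

## 6. Conclusion

**Proof of Theorem 1.** If no wall has type A, apply Proposition 4. Otherwise (L2) gives a cluster K, and we use the notation of Section 5.

Choose an auxiliary Euclidean metric in which the three triples are equilateral triangles of squared circumradius 2/3 in orthogonal planes. Each triple then consists of the shortest vectors in the class 1 of A₂\*/A₂ = ℤ/3.

The differences of the nine points generate the set of vectors of (A₂\*)³ whose three classes sum to 0. This lattice is E₆\*, the dual of E₆ = A₂³ + ℤr, where r = a₁+b₃+c₃.

The lattice points themselves are the vectors whose classes sum to 1. They have squared norm at least 2/3, with equality only at the nine points. So the convex hull of K is a Delaunay cell of E₆\*.

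The orthogonal reflection in the hyperplane of F₃ is

$$v\mapsto v-\big(\langle r,v\rangle+\tfrac13\big)\,r .$$

It preserves the lattice points and takes the triples of K to those of its mirror. So the mirror spans the adjacent Delaunay cell of E₆\*.

By Proposition 10 that cell is a cluster, and the same holds across every facet of every such cell. Any two cells are connected by a chain of adjacent cells. Hence every cell is a union of simplices of 𝒯. ∎

**Proof of the Main Theorem, given Inputs SV and G.** Let Q be a Gram matrix with Θ(Q) ≤ Θ(Qᶜ). By Voronoi's reduction theory [SV, §5], Q lies in the closure of the secondary cone of some triangulation 𝒯. By continuity, this cone contains a generic form with Θ < 2.464802.

Proposition 2(a), (b) and Input G show that 𝒯 is unimodular and satisfies (L1) and (L2). By Theorem 1 and Proposition 2(c), it refines the tessellation of E₆\*. By Input SV we may change basis so that its cone is that of Qᶜ.

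We finish with the convexity argument for uniqueness, which goes back to Barnes and Dickson [BD]. On the closed cone, the squared covering radius is the largest squared circumradius of a simplex of 𝒯. By (1), this is the maximum of tr(QM_μ) over all simplices and all real weights with sum 1. It is therefore a convex function of Q.

Scale Q and Qᶜ to covering radius 1, so that det Q ≥ det Qᶜ. Their midpoint lies in the closed cone and has covering radius at most 1. If Q ≠ Qᶜ, its determinant exceeds det Qᶜ, by strict concavity of log det. This contradicts the minimality of Qᶜ on its cone. So Q = Qᶜ. ∎

**Remark.** Because Theorem 1 involves no threshold, it also shortens [AS]. For their lattices, Lemmas 1, 2 and 4(ii) of [AS] give unimodularity, (L1) and (L2). For the A₆\* triangulation at covering radius 1, formulas (1) and (4) give Σ f_iᵀQf_i ≤ 21/2. So some nonzero lattice vector has squared length at most 3/2, contrary to their hypothesis. Theorem 1 therefore replaces rows 3–6 of their Table 1 and the last assertion of their Lemma 3.
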